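\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}}
\newcommand{\Pf}{\noindent{\em Proof.} }
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\RR}{\mathbb R}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\begin{document}
\title{Riesz Transforms, Calder\'on--Zygmund Inequalities and the Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent 1. Introduction\\
2. Heat kernels, subsolutions and charts\\
3. Points of almost constant entropy\\
4. From subsolutions to the Green function\\
5. Calder\'on--Zygmund and Hardy inequalities\\
6. Estimates of the Riesz transform\\
7. Sharpness of the exponent

\section{Introduction}

\noindent{\bf Part A}\\

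Perelman's entropy [P] yields a uniform Sobolev inequality along the Ricci flow for the quadratic form of $-\Delta+\frac R4$, see [Y1] and [Z]. In [Y2], R.~Ye deduced nonlocal inequalities $\|u\|_{\frac{np}{n-p}}\le C\|H^{\frac12}u\|_p$ for Schr\"odinger operators $H$ of this kind. He then raised the problem of comparing $\|H^{\frac12}u\|_p$ with a first order Sobolev norm, with constants that can be controlled geometrically. This is a problem about the Riesz transform $\nabla H^{-\frac12}$. Ye treated constant potentials by means of the estimates of D.~Bakry [B] and X.-D.~Li [L]. His constants involve the Ricci curvature of the evolving metric, which is not under control near a singular time. The case of a scalar curvature potential was left open.

In this paper we solve the problem for every Ricci flow on a closed manifold of dimension $n\ge3$, with no curvature assumption. The Riesz transform is bounded on $L^p$, uniformly up to a finite singular time, for $1<p<p_n$, where
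\[
p_3=\infty,\qquad p_n=4\quad(n\ge4).
\]
The reverse inequality holds for all $1<p<\infty$.

Let $M$ be a closed connected manifold of dimension $n\ge3$, and $g(t)$ a smooth Ricci flow on $M\times[0,T)$ with $T<\infty$ and initial metric $g_0$. Fix $Y$ such that Perelman's entropy satisfies
\[
\mu(g_0,\tau)\ge-Y\qquad\mbox{for }0<\tau\le2T.
\]
By [Y1], one can choose $Y$ in terms of $n$, $T$, lower bounds for the scalar curvature and the volume of $g_0$, and an upper bound for its Sobolev constant. At a time $0<t<T$ we set
\[
V=R+\frac nt.
\]
Since $R\ge-\frac n{2t}$, this function is positive and comparable to $|R|+\frac1t$. Let $0<a\le1$, and let $\Psi$ be any smooth function with
\begin{equation}\label{adm}
aV\le\Psi\le a^{-1}V.
\end{equation}
The main example is $\Psi=V/4$. We consider
\[
H=-\Delta+\Psi,\qquad \Delta={\rm tr}\,\nabla^2,
\]
acting on functions, or on tensor fields of any fixed type. The {\it curvature radius} $\rho(x)$ is the largest $r\le\frac12\sqrt t$ such that $|Rm|\le r^{-2}$ on $B_{g(t)}(x,r)\times[t-r^2,t]$. It is $1$-Lipschitz, and $|Rm|+V\le C(n)\rho^{-2}$.

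In the following theorems all norms and operators belong to $g(t)$, and $u$ is any smooth function or tensor field. Unless stated otherwise, {\it the constant $C$ depends only on $n$, $Y$, $a$, the type of $u$ and the Lebesgue exponent.}\\

\noindent{\bf Theorem A1} {\it Let $1<p<p_n$. Then for each $0<t<T$}
\begin{equation}\label{A1}
\|\nabla u\|_p+\|\rho^{-1}u\|_p\le C\|H^{\frac12}u\|_p.
\end{equation}

\noindent{\bf Theorem A2} {\it Let $1<p<\infty$. Then for each $0<t<T$}
\begin{equation}\label{A2}
\|H^{\frac12}u\|_p\le C\big(\|\nabla u\|_p+\|V^{\frac12}u\|_p\big).
\end{equation}

Theorem A2 is the conversion inequality asked for in [Y2, Part D]. By Theorem A1 the term $\|V^{\frac12}u\|_p$ cannot be omitted. For the operator used in [Y2] we obtain the following statement, which includes the initial time.\\

\noindent{\bf Theorem A3} {\it Set $K_0=\max\{0,-\min R_{g_0}\}$, $\Psi_0=\frac14(R+K_0)+1$ and $H_0=-\Delta+\Psi_0$. Let $1<p<p_n$. There is a constant $C$, depending only on $g_0$, $T$ and $p$, such that for all $t\in[0,T)$ and all smooth functions $u$}
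\[
C^{-1}\|H_0^{\frac12}u\|_p\le\|\nabla u\|_p+\|\Psi_0^{\frac12}u\|_p\le C\|H_0^{\frac12}u\|_p.
\]

For the Laplacian on functions, the Riesz transform is now known to be bounded for $1<p\le2$ on every complete manifold [CJLL]. For $p>2$ this is false, and the general criteria [ACDH], [CDLY] assume gradient bounds for the heat semigroup. For Schr\"odinger operators on $\RR^n$, the results for $p>2$ in [Sh] and [AB] assume a reverse H\"older inequality for the potential. We assume nothing of either kind. Nor do we assume volume doubling or a Poincar\'e inequality.\\

\noindent{\bf Part B}\\

Theorems A1 and A2 are derived from the next two results.\\

\noindent{\bf Theorem B1} {\it Let $1<q<p_n/2$. Then for each $0<t<T$}
\begin{equation}\label{B1}
\|\nabla^2u\|_q+\|\rho^{-1}\nabla u\|_q+\|\rho^{-2}u\|_q\le C\|Hu\|_q.
\end{equation}

\noindent{\bf Theorem B2} {\it Let $1\le p<p_n$. Then for each $0<t<T$
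\begin{equation}\label{B2}
\|\rho^{-1}u\|_p\le C\big(\|\nabla u\|_p+\|V^{\frac12}u\|_p\big).
\end{equation}
In particular, Perelman's quadratic form controls the full curvature tensor:}
\[
\int_M|Rm|\,|u|^2\le C\int_M\Big(4|\nabla u|^2+\big(R+\tfrac nt\big)|u|^2\Big).
\]

Calder\'on--Zygmund inequalities and covariant Riesz transforms were estimated under a bound for $|Rm|$ in [HW1] and [HW2]. For general Ricci flows, the closest earlier results are the integral curvature bounds of R.~Bamler [Ba3] and of H.~Fang and Y.~Li [FL]. On a time slice, the bound in [FL] controls $\int\rho^{-b}$ for $b<2$. The exponent $2$ cannot be exceeded, because of necks modelled on $S^2\times\RR^{n-2}$.

Our main observation is that such necks are invisible to $H$. The scalar curvature on a neck is so large that nonnegative subsolutions of $H$ are negligible there. With such a subsolution as a weight, $\rho^{-b}$ can be integrated for every $b<p_n$ (Theorem \ref{weighted}). This leads to a pointwise bound for the Green operator (Theorem \ref{green}), which is the source of Theorems B1 and B2.

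The proof uses Bamler's theory [Ba1], [Ba2], [Ba3], and the decomposition by scales of J.~Cheeger and A.~Naber [CN]. Cone splitting arguments related to Section 3 appear in [Ba3] and [FL]. The passage from second to first order by imaginary powers is in the spirit of [Sh] and [AB], and the localization in Section 6 follows [A].\\

\noindent{\bf Part C}\\

If the constants may depend on the scalar curvature at time $t$, then the restriction on $p$ disappears and no potential is needed.\\

\noindent{\bf Theorem C1} {\it Let $\frac n2<m\le\infty$ and $1<p<\infty$. At a time $0<t<T$ set
\[
\lambda=\frac1t+\|R^+\|_m^{\frac{2m}{2m-n}},
\]
where the exponent is $1$ if $m=\infty$. Then for all smooth functions $u$
\[
C^{-1}\|(\lambda-\Delta)^{\frac12}u\|_p\le\|\nabla u\|_p+\lambda^{\frac12}\|u\|_p\le C\|(\lambda-\Delta)^{\frac12}u\|_p,
\]
where $C$ depends only on $n$, $Y$, $m$ and $p$.}\\

Thus, along the Ricci flow, the Ricci curvature in the estimates of Bakry and Li can be replaced by the scalar curvature, and so it can in Parts D and E of [Y2]. One should compare the gradient and heat kernel estimates of [TZ] and [BZ], where the scalar curvature is bounded along the whole flow. Here it enters at one time only, and through an integral norm.\\

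\noindent{\bf Part D}\\

Finally, the exponent $4$ is optimal.\\

\noindent{\bf Theorem D1} {\it Let $n\ge4$.

1) The inequalities (\ref{A1}) and (\ref{B2}) fail for $p=4$, and (\ref{B1}) fails for $q=2$.

2) There is a Ricci flow on a closed $n$-manifold, with a finite singular time $T$, which has the following property. Let $\Psi=aV$ and $\alpha=\sqrt{1+8(\sqrt2-1)a}-1$. If $p(1-\alpha)>4$, then the norm of $\nabla H^{-\frac12}$ on $L^p$ functions is unbounded as $t\to T$.}\\

Since $\alpha\to0$ as $a\to0$, the gradient term in (\ref{A1}) alone admits no threshold larger than $4$ that is valid for all $a$. For the particular value $a=\frac14$, its threshold lies between $4$ and $6.18$. We do not determine it.

\section{Heat kernels, subsolutions and charts}

The inequalities (\ref{A1})--(\ref{B2}) are scale invariant. We rescale so that $t=1$ and then shift time. The flow becomes $g(s)$, $-1\le s\le0$, and quantities without a time label refer to $s=0$. Thus $V=R+n$ and $\rho\le\frac12$. By Perelman's monotonicity,
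\begin{equation}\label{mu}
\mu(g(s),\tau)\ge-Y\qquad\mbox{for }-1\le s\le0,\quad 0<\tau\le1.
\end{equation}
This is the only hypothesis on the flow that we need. Until the end of Section 4, $H$ acts on functions.

Write $\tau=-s$. Let $K_x=(4\pi\tau)^{-\frac n2}e^{-f_x}$ be the conjugate heat kernel based at $(x,0)$, and let $\nu_{x,\tau}$ be the probability measure $K_x\,dvol_{g(-\tau)}$. The pointed entropy $\cW_x(\tau)=\cW(g(-\tau),f_x,\tau)$ and the Nash entropy $\cN_x(\tau)$ satisfy
\begin{equation}\label{ent}
\begin{gathered}
-Y\le\cW_x\le0,\qquad \cN_x(\tau)=\frac1\tau\int_0^\tau\cW_x,\\
\cW_x'(\tau)=-2\tau\int_M\Big|Ric+\nabla^2f_x-\frac g{2\tau}\Big|^2d\nu_{x,\tau}.
\end{gathered}
\end{equation}
Let $d_r(x,y)$ be the $W_1$-Wasserstein distance between $\nu_{x,r^2}$ and $\nu_{y,r^2}$ with respect to $g(-r^2)$. We call
\[
P(x,r)=\{y\in M:d_r(x,y)<r\}
\]
a {\it cell} of radius $r$. It is the final slice of Bamler's $P^*$-parabolic ball. We quote [Ba1, Lemma 2.7, Corollary 3.8, Theorems 4.1, 7.1, 8.1, 9.8, 9.11, 10.2].

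\begin{theo}[Bamler]\label{bam} Let $0<r\le\frac1{10}$ and $0<\tau\le\frac12$.

(i) $d_r\le d_{r'}\le d$ for $r'\le r$. A $1$-Lipschitz function on $(M,g(-\tau))$ has variance at most $H_n\tau$ under $\nu_{x,\tau}$, where $H_n$ depends only on $n$.

(ii) Let $\Phi$ be the distribution function of the normal law $N(0,2)$. If $0<w<1$ solves $(\partial_s-\Delta)w=0$ for $s>s_0$, then $\Phi^{-1}(w(\cdot,s))$ is $(s-s_0)^{-\frac12}$-Lipschitz.

(iii) $K_x\le C\tau^{-\frac n2}$. Balls of radius $r$ in $(M,g(-\tau))$, and cells of radius $r$, have volume at most $Cr^n$.

(iv) For $0<\gamma\le\frac12$, the set $\{d_r(x,\cdot)<3r\}$ is covered by at most $C\gamma^{-n-2}$ cells of radius $\gamma r$.

(v) There is $\epsilon_n>0$ such that $\cN_x(r^2)\ge-\epsilon_n$ implies $\rho(x)\ge\epsilon_nr$.
\end{theo}

By (i), $B(x,r)\subset P(x,r)$. So the volume bound also holds for balls at time $0$.

\begin{lem}\label{overlap}
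(a) If the total variation distance $\epsilon=1-\int\min\{K_x,K_y\}$ at $\tau=r^2$ is at most $\frac12$, then $d_r(x,y)\le4\sqrt{H_n\epsilon}\,r$.

(b) If $d_r(x,y)\le Dr$ and $\tau\ge2r^2$, then $\nu_{y,\tau}(A)\le\omega(\nu_{x,\tau}(A))$ for all Borel sets $A$. Here $\omega$ is a continuous increasing function with $\omega(0)=0$, which depends only on $n$ and $D$.
\end{lem}
\Pf (a) Let $\sigma$ be the minimum of the two measures. Let $F$ be $1$-Lipschitz, with means $m_x$ and $m_y$. The measure $\nu_{x,r^2}-\sigma$ has mass $\epsilon$, so (i) and the Schwarz inequality give
\[
\Big|\int(F-m_x)\,d\sigma\Big|=\Big|\int(F-m_x)\,d(\nu_{x,r^2}-\sigma)\Big|\le\sqrt{H_n\epsilon}\,r.
\]
The same holds for $y$. Hence $(1-\epsilon)|m_x-m_y|\le2\sqrt{H_n\epsilon}\,r$.

(b) We may assume that $A$ and its complement have positive measure. Let $w$ solve the heat equation with $w(\cdot,-\tau)=1_A$, and set $F=\Phi^{-1}(w(\cdot,-r^2))$. By (ii), $F$ is $r^{-1}$-Lipschitz. Its means $m_x,m_y$ under $\nu_{x,r^2},\nu_{y,r^2}$ differ by at most $D$, and its variances are at most $H_n$. By Chebyshev's inequality,
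\[
\nu_{x,\tau}(A)=\int\Phi(F)\,d\nu_{x,r^2}\ge\tfrac12\Phi\big(m_x-\sqrt{2H_n}\big).
\]
Likewise $\nu_{y,\tau}(A)\le\Phi(m_y/2)+4H_nm_y^{-2}$ if $m_y<0$. The claim follows. \qed\\

By [Y1] and [Z], (\ref{mu}) implies the Sobolev inequality
\begin{equation}\label{sob}
\|\phi\|_{\frac{2n}{n-2}}^2\le C\int_M(|\nabla\phi|^2+\Psi\phi^2).
\end{equation}
As in [Y2, Section 3], it follows that
\begin{equation}\label{ultra}
\|e^{-\sigma H}\|_{L^q\to L^p}\le C\sigma^{-\frac n2(\frac1q-\frac1p)}\qquad(\sigma>0,\ 1\le q\le p\le\infty).
\end{equation}

\begin{lem}\label{sub} Let $u\ge0$ and $Hu\le0$ on $B(y,r)$, where $r\le\frac1{10}$. Then
\begin{equation}\label{mv}
\sup_{B(y,r/2)}u\le Cr^{-n}\int_{B(y,r)}u.
\end{equation}
If moreover $R\ge\Lambda r^{-2}$ on $B(y,r)$ for some $\Lambda>0$, then
\begin{equation}\label{kill}
\sup_{B(y,r/2)}u\le C\Lambda^{-\frac12}\sup_{B(y,r)}u.
\end{equation}
\end{lem}
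\Pf For a cutoff function $\eta$ and $k\ge1$, the function $u^k$ is again a subsolution, and so
\[
\int\big(|\nabla(\eta u^k)|^2+\Psi\eta^2u^{2k}\big)\le\int|\nabla\eta|^2u^{2k}.
\]
The left side is the one in (\ref{sob}). Moser iteration therefore gives the $L^2$ mean value inequality, and the usual absorption argument gives (\ref{mv}). Under the additional assumption, the case $k=1$ and the volume bound give
\[
\int_{B(y,3r/4)}u^2\le C\Lambda^{-1}r^n\sup_{B(y,r)}u^2.
\]
Now apply the $L^2$ mean value inequality on balls of radius $r/4$. \qed\\

Finally, the geometry is bounded at the scale $\rho$, by Perelman's noncollapsing theorem and Shi's estimates. Since $\rho$ is $1$-Lipschitz, a Vitali argument gives $c>0$ and finitely many points $x_\alpha$ with the following properties, where $\rho_\alpha=\rho(x_\alpha)$.
\begin{itemize}
\item The balls $B(x_\alpha,c\rho_\alpha)$ cover $M$.
\item The balls $B_\alpha=B(x_\alpha,4c\rho_\alpha)$ have bounded overlap, and $\rho$ is comparable to $\rho_\alpha$ on $B_\alpha$.
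\item In the chart $w\mapsto\exp_{x_\alpha}(\rho_\alpha w)$ of $B_\alpha$, the metric $\rho_\alpha^{-2}g$ is uniformly equivalent to the Euclidean one, with uniform bounds for derivatives of each order.
\end{itemize}

\section{Points of almost constant entropy}

Consider a sequence of flows satisfying (\ref{mu}), with base points $x_i$. Rescale them parabolically by factors tending to infinity. In the next theorem and the two lemmas after it, all quantities refer to the rescaled flows. The theorem is contained in [Ba2] and [Ba3, Theorems 2.4, 2.5, 2.18, 15.69]; see also [FL, Theorem 4.17].

\begin{theo}[Bamler]\label{limit} Assume that $\cN_{x_i}(\tau)\to W$ for every $\tau>0$. Then there is a smooth Ricci flow spacetime $(\cR,g)$ over $(-\infty,0)$, with connected slices $\cR_\tau$ at time $-\tau$, to which a subsequence of the flows converges smoothly on compact subsets of $\cR$. The kernels $K_{x_i}$ converge smoothly to $(4\pi\tau)^{-\frac n2}e^{-f}$, which is the density of a probability measure $\nu_\tau$ on $\cR_\tau$. There holds
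\begin{equation}\label{sol}
Ric+\nabla^2f=\frac g{2\tau},\qquad f=\tau(|\nabla f|^2+R)+W.
\end{equation}
The manifolds $(\cR_\tau,\tau^{-1}g)$ are isometric to each other. The metric completion $X_\tau$ of $\cR_\tau$ is locally compact. The closed set $\cS_\tau=X_\tau\setminus\cR_\tau$ has Minkowski dimension at most $n-4$, and is empty if $n=3$.
\end{theo}

We identify compact subsets of $\cR$ with their images in the approximating flows. The bounds of Theorem \ref{bam}(iii) for the kernel and for balls pass to the limit.

Let $y_i$ be another sequence of points. By the kernel bound and parabolic regularity, a subsequence of $K_{y_i}$ converges smoothly on compact subsets of $\cR$ to a solution $v\ge0$ of the conjugate heat equation. Apply Lemma \ref{overlap}(b) to compact subsets of $\cR_\tau$ and to their complements in the approximating manifolds. If $d_r(x_i,y_i)\le Dr$ and $\tau\ge2r^2$, we find
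\begin{equation}\label{mass}
\int_{\cR_\tau}v=1,\qquad\int_Av\le\omega(\nu_\tau(A))\quad\mbox{for all Borel sets }A\subset\cR_\tau.
\end{equation}

A parallel $1$-form $\xi$ on $\cR_\tau$ is annihilated by $Ric$. By (\ref{sol}), the function
\[
z_\xi=2\tau\,\xi(\nabla f)
\]
therefore satisfies $dz_\xi=\xi$.

\begin{lem}\label{gauss} Let $\xi_1,\dots,\xi_k$ be orthonormal parallel $1$-forms on $\cR_\tau$. Then $z=(z_{\xi_1},\dots,z_{\xi_k})$ has the normal law $N(0,2\tau I)$ under $\nu_\tau$.
\end{lem}
\Pf For $\psi\in C_c^\infty(\RR^k)$ we have
\[
{\rm div}\big(\psi(z)e^{-f}\xi_j\big)=\Big(\partial_j\psi(z)-\frac{z_j}{2\tau}\psi(z)\Big)e^{-f}.
\]
We claim that the integral of this over $\cR_\tau$ vanishes. First cut off at distance $L$ from a fixed point. The error is $O(L^{-1})$, because $\nu_\tau$ is finite. Next cut off at distance $\epsilon$ from $\cS_\tau$. By the dimension and volume bounds, the $2\epsilon$-neighborhood of a bounded part of $\cS_\tau$ has volume $O(\epsilon^3)$. As $e^{-f}$ is bounded, the error is $O(\epsilon^2)$ for fixed $L$. The truncated field has compact support in $\cR_\tau$, and the claim follows.

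The claim says that the distribution $e^{|z|^2/4\tau}z_*\nu_\tau$ on $\RR^k$ has zero gradient. Hence it is constant. \qed

\begin{lem}\label{other} Assume that $d_1(x_i,y_i)\le2$, and that $\cW_{y_i}(\tau_1)-\cW_{y_i}(\tau_2)\to0$ for all $\tau_1,\tau_2>0$. Then on all of $\cR$
\begin{equation}\label{tilt}
v=(4\pi\tau)^{-\frac n2}\exp\Big(-f-\frac{z_\xi+|\xi|^2}\tau\Big),
\end{equation}
where $\xi$ is a time-independent $1$-form which is parallel on each slice, and $|\xi|\le C(n)$.
\end{lem}
\Pf By the strong maximum principle, on each slice $v$ is either positive or identically zero. By (\ref{mass}) it is positive for $\tau\ge2$. Let $\tau_*\ge0$ be minimal such that $v>0$ for $\tau>\tau_*$. In this range write $v=(4\pi\tau)^{-\frac n2}e^{-\tilde f}$.

By (\ref{ent}) and the assumption, $Ric+\nabla^2\tilde f=g/2\tau$. Set $\phi=\tilde f-f$. Then $\xi=\tau\,d\phi$ is parallel on each slice. The conjugate heat equation and the traced soliton equation give $\partial_sf=|\nabla f|^2$ and $\partial_s\tilde f=|\nabla\tilde f|^2$. Hence
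\begin{equation}\label{phis}
\partial_s\phi=2\nabla f\cdot\nabla\phi+|\nabla\phi|^2=\frac{z_\xi+|\xi|^2}{\tau^2}.
\end{equation}
Taking the differential, we obtain $\partial_s\xi=0$. Since $Ric$ annihilates $\xi$, we also have $\partial_s|\xi|^2=0$ and
\[
\partial_sz_\xi=-2\xi(\nabla f)+4\tau\nabla^2f(\xi,\nabla f)=0.
\]
By (\ref{phis}), the function $\phi-(z_\xi+|\xi|^2)/\tau$ is then constant in space and time. By Lemma \ref{gauss} the right side of (\ref{tilt}) has mass one, and so does $v$ for $\tau\ge2$. Thus the constant is zero, and (\ref{tilt}) holds for $\tau>\tau_*$.

Suppose $\tau_*>0$. Follow a short worldline through a point of $\cR_{\tau_*}$. Both $z_\xi$ and $|\xi|$ are constant along it for $\tau>\tau_*$, so $v$ is positive at that point. Then $v$ is positive on all slices near $\tau_*$, a contradiction. Hence $\tau_*=0$.

Finally, let $\xi\ne0$ and $\tau=2$. The function $z_\xi/|\xi|$ has law $N(0,4)$ under $\nu_2$, and law $N(-2|\xi|,4)$ under $v\,dvol$. For large $|\xi|$, the set $A=\{z_\xi<-|\xi|^2\}$ would contradict (\ref{mass}). \qed\\

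We return to a single flow satisfying (\ref{mu}). Set $N(\gamma)=0$ if $n=3$, and $N(\gamma)=\lfloor C_1\gamma^{4-n}\rfloor$ if $n\ge4$. The constant $C_1=C_1(n)$ is fixed in the following proof.

\begin{prop}\label{cover} For $0<\gamma\le\frac12$ and $\Lambda>0$ there is $\delta=\delta(n,Y,\gamma,\Lambda)\in(0,\frac1{100})$ with the following property. Let $r^2\le\delta$, and let $E(r)$ be the set of points $y$ such that

(a) $\cW_y(\delta r^2)-\cW_y(\delta^{-1}r^2)\le\delta$,

(b) $\rho(y)\le\delta r$,

(c) $R<\Lambda r^{-2}$ at some point of $B(y,r)$.

\noindent Then for every $x$, the set $E(r)\cap P(x,r)$ is covered by at most $N(\gamma)$ cells of radius $\gamma r$.
\end{prop}
\Pf Suppose that there are counterexamples with $\delta_i\to0$, and rescale them so that $r_i=1$. Choosing points one after another, we find $y_i^0,\dots,y_i^{N(\gamma)}$ which satisfy (a), (b), (c) and
\begin{equation}\label{sep}
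d_1(y_i^k,y_i^l)<2,\qquad d_\gamma(y_i^k,y_i^l)\ge\gamma\quad(k\ne l).
\end{equation}
By (a) and (\ref{ent}), after passing to a subsequence, $\cN_{y_i^0}(\tau)$ converges to a constant $W$ for all $\tau$. By (b) and Theorem \ref{bam}(v) we have $W<0$.

Apply Theorem \ref{limit} with the base points $y_i^0$, and Lemma \ref{other} to each sequence $y_i^k$. We obtain forms $\xi^k$ with $|\xi^k|\le C(n)$. Their inner products are constant on $\cR$, so they span a Euclidean space $\Xi$.

\medskip\noindent{\it Case 1: $\dim\Xi\le n-4$.} By Lemma \ref{gauss} and (\ref{tilt}), the total variation distance between the $k$-th and the $l$-th limit measure equals that between $N(-2\xi^k,2\tau I)$ and $N(-2\xi^l,2\tau I)$. At $\tau=\gamma^2$ it is at most $|\xi^k-\xi^l|/\gamma$. By Fatou's lemma, the same number bounds the upper limit of the total variation distances of the approximating kernels. Lemma \ref{overlap}(a) and (\ref{sep}) now give $|\xi^k-\xi^l|\ge c(n)\gamma$ for $k\ne l$.

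A ball of radius $C(n)$ in $\Xi$ contains at most $C_1(n)\gamma^{4-n}$ points with this separation. This defines $C_1$. Since we have $N(\gamma)+1$ such points, we reach a contradiction.

\medskip\noindent{\it Case 2: $\dim\Xi\ge n-3$.} This is the only case if $n=3$. We work on $\cR_1$. Choose $n-3$ orthonormal forms in $\Xi$, and let $z:\cR_1\to\RR^{n-3}$ be as in Lemma \ref{gauss}. This map is a Riemannian submersion, and it extends to a Lipschitz map on $X_1$. By the dimension bound, $z(\cS_1)$ has measure zero.

For $\zeta\notin z(\cS_1)$, the fibre $z^{-1}(\zeta)$ is closed in $X_1$ and lies in $\cR_1$. Hence it is a complete $3$-manifold, possibly empty or disconnected. Locally $\cR_1$ is the product of a fibre with a flat factor. So each component of the fibre is a complete gradient shrinking soliton, with the potential $f$ and with the same scalar curvature as $\cR_1$. By the classification in dimension three [CCZ], the component is $\RR^3$ or a finite quotient of $S^2\times\RR$ or $S^3$. Its scalar curvature is accordingly $0$, $1$ or $\frac32$. These fibres are dense in the connected manifold $\cR_1$. Therefore $R$ is constant on $\cR_1$.

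Suppose that $R=0$. Then each of these components is $\RR^3$. Let $w$ be Euclidean coordinates on it, centered at the minimum of $f$. By (\ref{sol}),
\[
f=|\nabla f|^2+W=\tfrac14\big(|\zeta|^2+|w|^2\big)+W.
\]
By the coarea formula, the density of $z_*\nu_1$ at almost every $\zeta$ is
\[
k(\zeta)\,e^{-W}(4\pi)^{-\frac{n-3}2}e^{-|\zeta|^2/4},
\]
where $k(\zeta)$ is the number of components of the fibre. Lemma \ref{gauss} gives $k(\zeta)=e^W$. This is impossible, since $0<e^W<1$.

Hence $R\ge1$ on $\cR_1$, and by scaling $R\ge1/\tau$ on $\cR_\tau$. By (c) there are points $y_i'\in B(y_i^0,1)$ with $R(y_i',0)<\Lambda$. Since $d_r(y_i^0,y_i')\le1$ for every $r$, (\ref{mass}) shows that the limit of $K_{y_i'}$ has mass one on every slice. The scalar curvature is a supersolution of the heat equation, and in the rescaled flows it is bounded below by $-o(1)$ on bounded time intervals. Thus for every $\tau>0$
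\[
\Lambda\ge\liminf_{i\to\infty}R(y_i',0)\ge\liminf_{i\to\infty}\int R\,d\nu_{y_i',\tau}\ge\frac1\tau.
\]
This is a contradiction for small $\tau$. \qed

\section{From subsolutions to the Green function}

Let $A^r$ denote the open $r$-neighborhood of a set $A\subset M$ with respect to the Riemannian distance.

\begin{theo}\label{weighted} Let $0<b<p_n$. There are $r_*\in(0,\frac1{120}]$ and $C$, depending only on $n$, $Y$, $a$ and $b$, with the following property. If $r\le r_*$, $A$ is a Borel set, and $u\ge0$ satisfies $Hu\le0$ on $A^{2r}$, then
\begin{equation}\label{wt}
\int_Au\,\rho^{-b}\le Cr^{-b}\int_{A^{2r}}u.
\end{equation}
\end{theo}
\Pf Fix $\beta$ with $b<\beta<p_n$. Let $C_0$ be the larger of $C_1$ and the constant in Theorem \ref{bam}(iv). In every dimension we have $N(\gamma)\le C_0\gamma^{\beta-n}$. We choose the parameters in the following order.
\begin{itemize}
\item Choose $\gamma\le\frac12$ such that $6C_0\gamma^\beta\le\gamma^b$.
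\item Choose $\Lambda$ such that the factor $C\Lambda^{-\frac12}$ in (\ref{kill}) is at most $\gamma^{\beta+2}$.
\item Take $\delta$ from Proposition \ref{cover}, and set $r_*=\min\{\sqrt\delta,\frac1{120}\}$.
\end{itemize}

Assume first that $A$ lies in one cell of radius $r$. Set $S=\sup_{A^r}u$ and $r_j=\gamma^jr$. Fix $m\ge1$. To each $y\in A$ with $\rho(y)\le r_m$ we assign a word of length $m$, by sorting the indices $j=0,\dots,m-1$ into three types. We use the conditions of Proposition \ref{cover} at the scale $r_j$:
\begin{itemize}
\item $j$ is {\it bad} if (a) or (b) fails;
\item $j$ is {\it absorbing} if (a) and (b) hold, but (c) fails;
\item $j$ is {\it good} if $y\in E(r_j)$.
\end{itemize}

The number of bad indices is bounded by some $J$ independent of $y$ and $m$. Indeed, put $J_0=1+\log\delta/\log\gamma$. Condition (b) can fail only if $\gamma^{m-j}>\delta$, hence at most $J_0$ times. The intervals $[\delta r_j^2,\delta^{-1}r_j^2]$ overlap at most $J_0$ times, and $\cW_y$ is monotone with values in $[-Y,0]$. So (a) fails at most $J_0Y/\delta$ times.

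Let $A'$ be the set of points with a given word, which has $k$ absorbing and $l\le J$ bad indices. We cover $A'$ by cells of radius $r_1,r_2,\dots,r_m$ in turn. At a good index, Proposition \ref{cover} replaces each cell by at most $C_0\gamma^{\beta-n}$ smaller ones. At any other index, Theorem \ref{bam}(iv) replaces it by at most $C_0\gamma^{-n-2}$ smaller ones. By Theorem \ref{bam}(iii),
\[
vol(A')\le C\,C_0^m\,\gamma^{\beta(m-k-l)-2(k+l)}\,r^n.
\]
At an absorbing index $j$, (\ref{kill}) gives
\[
\sup_{B(y,r_{j+1})}u\le\gamma^{\beta+2}\sup_{B(y,r_j)}u.
\]
Hence $u\le\gamma^{(\beta+2)k}S$ on $A'$. We multiply these two bounds and sum over the at most $3^m$ words. This yields
\[
\int_{A\cap\{\rho\le r_m\}}u\le C(3C_0\gamma^\beta)^m\gamma^{-(\beta+2)J}r^nS\le C2^{-m}\gamma^{bm}r^nS.
\]
Now sum over the sets $\{r_{m+1}<\rho\le r_m\}$, and use the volume bound for the cell on $\{\rho>r_1\}$. We obtain $\int_Au\rho^{-b}\le Cr^{n-b}S$. By (\ref{mv}) we have $S\le Cr^{-n}\int_{A^{2r}}u$, and (\ref{wt}) follows in this case.

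For general $A$, choose a maximal set of points $p_k$ with $d_r(p_k,p_l)\ge r$ for $k\ne l$. The cells $P(p_k,r)$ cover $M$, and $P(p_k,r)^{2r}\subset\{d_r(p_k,\cdot)<3r\}$. These larger sets have bounded overlap. Indeed, $\{d_r(y,\cdot)<3r\}$ is covered by a bounded number of cells of radius $r/2$, and each of them contains at most one $p_k$. It remains to sum the estimates for the sets $A\cap P(p_k,r)$. \qed

\begin{theo}\label{green} Let $2<b<p_n$. Then $H^{-1}(\rho^{-b})\le C\rho^{2-b}$ on $M$.
\end{theo}
\Pf Fix $x$, and let $u=G(x,\cdot)$ be the Green function of $H$. It is positive, and $Hu=0$ away from $x$. Since $\Psi\ge an/2$, we have $\int_Mu\le C$. For $\ell\le\frac1{10}$, the contraction property of $e^{-\sigma H}$, (\ref{ultra}) and the volume bound give
\begin{equation}\label{gball}
\int_{B(x,\ell)}u\le\int_0^{\ell^2}d\sigma+C\ell^n\int_{\ell^2}^\infty\sigma^{-\frac n2}d\sigma\le C\ell^2.
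\end{equation}

Set $\ell_0=\min\{\rho(x)/2,r_*\}$, which is comparable to $\rho(x)$. On $B(x,\ell_0)$ we have $\rho\ge\rho(x)/2$. By (\ref{gball}), this ball contributes at most $C\rho(x)^{2-b}$ to $\int u\rho^{-b}$.

For $\ell=2^k\ell_0\le4r_*$, apply Theorem \ref{weighted} to $A=B(x,2\ell)\setminus B(x,\ell)$ with $r=\ell/4$. Together with (\ref{gball}) it gives
\[
\int_Au\rho^{-b}\le C\ell^{-b}\int_{B(x,3\ell)}u\le C\ell^{2-b}.
\]
As $b>2$, the sum over $k\ge0$ is at most $C\rho(x)^{2-b}$.

Finally, apply Theorem \ref{weighted} to $A=M\setminus B(x,4r_*)$ with $r=r_*$. This set contributes at most $C\int_Mu\le C\le C\rho(x)^{2-b}$. \qed

\section{Calder\'on--Zygmund and Hardy inequalities}

From now on $H$ also acts on tensor fields. By Kato's inequality [HSU], $|e^{-\sigma H}u|\le e^{-\sigma H}|u|$ and $|H^{-1}u|\le H^{-1}|u|$. In particular, (\ref{ultra}) holds for tensor fields. For $k=0,1,2$ we set
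\[
\|u\|_{k,p}=\sum_{j=0}^k\|\rho^{j-k}\nabla^ju\|_p.
\]

\noindent{\bf Proof of Theorem B1} Let $q'=q/(q-1)$. Since $q<p_n/2$, we can choose $b\in(2,p_n)$ such that $2+b(q-1)<p_n$. Set $h=\rho^{-b/q'}$ and $k(x,y)=\rho(x)^{-2}G(x,y)$. Theorem \ref{green}, with the exponents $b$ and $2+b(q-1)$, gives
\[
\int_Mk(x,y)h(y)^{q'}dy\le Ch(x)^{q'},\qquad\int_Mk(x,y)h(x)^qdx\le Ch(y)^q.
\]
By Schur's test, the kernel $k$ defines an operator on $L^q$ of norm at most $C$. With Kato's inequality we conclude that
\[
\|\rho^{-2}u\|_q\le C\|Hu\|_q.
\]
Next apply the interior $L^q$ estimate in each chart $B_\alpha$, and sum over $\alpha$. This gives $\|u\|_{2,q}\le C(\|\Delta u\|_q+\|\rho^{-2}u\|_q)$. Since $\Psi\le C\rho^{-2}$, we arrive at (\ref{B1}). \qed\\

\noindent{\bf Proof of Theorem B2} Choose $b$ with $\max\{2,p\}<b<p_n$, and set $\phi=H^{-1}(\rho^{-b})$. Then
\[
c\rho^{2-b}\le\phi\le C\rho^{2-b},\qquad|\nabla\phi|\le C\rho^{1-b}.
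\]
The upper bound is Theorem \ref{green}, and the gradient bound follows from it by the interior estimates in $B_\alpha$. For the lower bound, let $\chi$ be a standard cutoff function in $B_\alpha$ which equals $1$ on $B(x_\alpha,c\rho_\alpha)$. Then $H(c'\rho_\alpha^{2-b}\chi)\le\rho^{-b}$ for a small uniform $c'>0$, and the maximum principle applies.

Set $\kappa=(b-p)/(b-2)>0$, so that $\phi^{-\kappa}$ is comparable to $\rho^{b-p}$. Let $w\ge0$ be Lipschitz. Testing $H\phi=\rho^{-b}$ with $w\phi^{-\kappa}$, we obtain
\[
\int_Mw\phi^{-\kappa}\rho^{-b}=\int_M\Big(\phi^{-\kappa}\nabla w\cdot\nabla\phi-\kappa w\phi^{-\kappa-1}|\nabla\phi|^2+\Psi w\phi^{1-\kappa}\Big).
\]
Drop the negative term and take $w=|u|^p$. It follows that
\[
\int_M\frac{|u|^p}{\rho^p}\le C\int_M\frac{|u|^{p-1}}{\rho^{p-1}}|\nabla u|+C\int_M(\rho^2V)\frac{|u|^p}{\rho^p}.
\]
Since $\rho^2V$ is bounded, we have $\rho^2V\le\epsilon+C_\epsilon(\rho^2V)^{p/2}$ for each $\epsilon>0$. We choose $\epsilon$ small, apply Young's inequality to the first term if $p>1$, and absorb. This gives (\ref{B2}). \qed

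\section{Estimates of the Riesz transform}

By Cowling's theorem [Co], the generator of a symmetric contraction semigroup has bounded imaginary powers on $L^p$, with bounds independent of the semigroup. Thus
\begin{equation}\label{bip}
\|H^{i\sigma}\|_{L^p\to L^p}\le Ce^{C|\sigma|}\qquad(\sigma\in\RR,\ 1<p<\infty).
\end{equation}
This includes tensor fields. They are equivariant vector valued functions on the orthonormal frame bundle. There $H$ acts on each component as minus the horizontal Laplacian plus $\Psi$, and this operator generates a symmetric sub-Markovian semigroup.

Choose $\chi_\alpha\in C_c^\infty(B_\alpha)$ with $\sum\chi_\alpha^2=1$ and with uniformly bounded derivatives in the charts of Section 2. Trivialize tensors over $B_\alpha$ by radially parallel orthonormal frames. Let $Z$ be the disjoint union of copies of $\RR^n$, one for each $\alpha$, with the measure $\rho_\alpha^ndw$ on the $\alpha$-th copy. Using the charts, define
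\[
\mathcal Ju=(\chi_\alpha u)_\alpha,\qquad\mathcal J'F=\sum_\alpha\chi_\alpha F_\alpha,\qquad(DF)_\alpha=\rho_\alpha^{-2}(1-\Delta_{\RR^n})F_\alpha.
\]
Then $\mathcal J'\mathcal J=I$. By the Mikhlin multiplier theorem, $D$ satisfies (\ref{bip}) on $L^p(Z)$, and the Bessel potential norms on $\RR^n$ are equivalent to the Sobolev norms. With the bounded overlap of the $B_\alpha$, this gives for $k=0,1,2$ and $1<p<\infty$
\begin{equation}\label{ret}
\|D^{\frac k2}\mathcal Ju\|_p\le C\|u\|_{k,p},\qquad\|\mathcal J'F\|_{k,p}\le C\|D^{\frac k2}F\|_p.
\end{equation}

\noindent{\bf Proof of Theorem A1} Choose $q$ with $\max\{1,\frac p2\}<q<\min\{p,\frac{p_n}2\}$. Define $r\in(p,\infty)$ by $\frac2p=\frac1q+\frac1r$. Consider the analytic family
\[
T_z=D^z\mathcal JH^{-z},\qquad0\le{\rm Re}\,z\le1.
\]
By (\ref{bip}) and (\ref{ret}), $T_{i\sigma}$ is bounded on $L^r$. By (\ref{ret}) and Theorem B1, $D\mathcal JH^{-1}$ is bounded on $L^q$, and hence so is $T_{1+i\sigma}$. Both norms are at most $Ce^{C|\sigma|}$. Stein's interpolation theorem [St] shows that $T_{1/2}$ is bounded on $L^p$. Therefore
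\[
\|u\|_{1,p}=\|\mathcal J'\mathcal Ju\|_{1,p}\le C\|D^{\frac12}\mathcal Ju\|_p=C\|T_{1/2}H^{\frac12}u\|_p\le C\|H^{\frac12}u\|_p.
\]
This is (\ref{A1}). \qed\\

\noindent{\bf Proof of Theorem A2} Let $1<p\le2$. We have $\|Hu\|_p\le C\|u\|_{2,p}$, because $\Psi\le C\rho^{-2}$. By (\ref{bip}) and (\ref{ret}), the family $H^z\mathcal J'D^{-z}$ is bounded on $L^p$ on both lines ${\rm Re}\,z=0$ and ${\rm Re}\,z=1$, with at most exponential growth. Interpolate at $z=\frac12$ and apply the result to $D^{\frac12}\mathcal Ju$. We obtain $\|H^{\frac12}u\|_p\le C\|u\|_{1,p}$. Theorem B2 now gives (\ref{A2}).

For $p>2$ we use the identity
\begin{equation}\label{dual}
\langle H^{\frac12}u,v\rangle=\langle\nabla u,\nabla H^{-\frac12}v\rangle+\langle\Psi^{\frac12}u,\Psi^{\frac12}H^{-\frac12}v\rangle
\end{equation}
and apply Theorem A1 to $H^{-\frac12}v$ with the dual exponent. \qed\\

\noindent{\bf Proof of Theorem A3} We use the original time $t$. For $t\ge T/2$, the potential $\Psi_0$ satisfies (\ref{adm}) with $a=a(n,K_0,T)$, so Theorems A1 and A2 apply. On $[0,T/2]$ the metrics form a compact family, and $\Psi_0$ is bounded and at least $1$. Replace $\rho$ by a small constant. Then (\ref{B1}) is the ordinary elliptic estimate and (\ref{B2}) is trivial, so the two preceding proofs apply again. \qed\\

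For Theorem C1 we need a pointwise form of an estimate of B.~Wang [W]. We keep the normalization of Section 2.

\begin{lem}\label{ric} There holds $|Ric|\le CV^{\frac12}\rho^{-1}$ on $M$.
\end{lem}
\Pf Fix $x$ and let $r=\rho(x)$. Write $\Box=\partial_s-\Delta$. On $Q=B(x,r/2)\times[-r^2/2,0]$ we have
\[
\Box|Ric|^2\le-2|\nabla Ric|^2+Cr^{-2}|Ric|^2.
\]
By the bounded geometry on $Q$, there is a cutoff function $\eta$ which vanishes near the parabolic boundary of $Q$, with $\eta(x,0)=1$ and $|\nabla\eta|^2+|\Box\eta|\le Cr^{-2}$. The cross term is absorbed by $|\nabla Ric|^2$, so that $\Box(\eta^2|Ric|^2)\le Cr^{-2}|Ric|^2$. Integrate this against $K_x$, and use $\Box R=2|Ric|^2$. We obtain
\[
|Ric|^2(x)\le Cr^{-2}\int_0^{r^2}\!\!\int_M2|Ric|^2\,d\nu_{x,\tau}\,d\tau=Cr^{-2}\Big(R(x)-\int_MR\,d\nu_{x,r^2}\Big).
\]
Since $R\ge-n$ at time $-r^2$, the last bracket is at most $V(x)$. \qed\\

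\noindent{\bf Proof of Theorem C1} Rescale so that $\lambda=1$. Then $t\ge1$ and $\|R^+\|_m\le1$. Restricting the flow to $[t-1,t]$, we are in the situation of (\ref{mu}). We take $\Psi=V=R+n$.

Let $L$ be the nonnegative Hodge Laplacian, either on functions or on $1$-forms. Then $L=H+U$, where $U=-V$ or $U=Ric-V$. By Lemma \ref{ric} and $V\le C\rho^{-2}$,
\[
|U|\le C\big(1+(R^+)^{\frac12}\big)\rho^{-1}.
\]
Let $1<q\le2$ and $\frac1{\tilde q}=\frac1q-\frac1{2m}$. Then $\frac1{\tilde q}>\frac12-\frac1n$, so that $\tilde q<p_n$. H\"older's inequality and Theorem A1 give
\[
\|Uu\|_q\le C\big(\|H^{\frac12}u\|_q+\|H^{\frac12}u\|_{\tilde q}\big).
\]

Let $\sigma\ge1$ and $\theta=\frac12-\frac n{4m}>0$. The operator $H^{\frac12}(H+\sigma)^{-\frac12}=(I-\sigma(H+\sigma)^{-1})^{\frac12}$ has norm at most $2$ on every $L^p$, by the binomial series. The operator $(H+\sigma)^{-\frac12}$ has norm at most $\sigma^{-\frac12}$ on $L^q$. By (\ref{ultra}), its norm from $L^q$ to $L^{\tilde q}$ is at most $C\sigma^{-\theta}$. Hence, in the operator norm of $L^q$,
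\[
\|U(H+\sigma)^{-1}\|\le C\sigma^{-\theta},\quad\|\nabla(H+\sigma)^{-1}\|\le C\sigma^{-\frac12},\quad\|\nabla(H+\sigma)^{-\frac12}\|\le C.
\]
Choose $\sigma_0\ge1$ with $C\sigma_0^{-\theta}\le\frac12$. For $\sigma\ge\sigma_0$ we have
\[
(L+\sigma)^{-1}=(H+\sigma)^{-1}\big(I+U(H+\sigma)^{-1}\big)^{-1},
\]
and therefore
\[
\|\nabla(L+\sigma)^{-1}-\nabla(H+\sigma)^{-1}\|\le C\sigma^{-\frac12-\theta}.
\]
We insert this into
\[
(L+\sigma_0)^{-\frac12}=\frac1\pi\int_0^\infty(L+\sigma_0+\sigma)^{-1}\sigma^{-\frac12}d\sigma
\]
and the same formula for $H$. The integral of the difference converges. Thus $\nabla(L+\sigma_0)^{-\frac12}$ is bounded on $L^q$.

The case of functions bounds $\nabla(\sigma_0-\Delta)^{-\frac12}$ on $L^p$ for $p\le2$. The case of $1$-forms bounds $d^*(L+\sigma_0)^{-\frac12}$ on $L^q$. Its adjoint is $d(\sigma_0-\Delta)^{-\frac12}$, which is therefore bounded on $L^p$ for $p\ge2$. Moreover, the operators $(1-\Delta)^{-\frac12}$ and
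\[
(\sigma_0-\Delta)^{\frac12}-(1-\Delta)^{\frac12}=\frac1{2\sqrt\pi}\int_0^\infty e^{\sigma\Delta}(e^{-\sigma}-e^{-\sigma_0\sigma})\sigma^{-\frac32}d\sigma
\]
are bounded on every $L^p$. This proves the right inequality of the theorem for all $1<p<\infty$. The left one follows by duality, as in (\ref{dual}). \qed

\section{Sharpness of the exponent}

\noindent{\bf Proof of Theorem D1} It suffices to treat $n=4$. For larger $n$, take the product with a fixed flat torus and use functions which are constant along the torus.

1) The Kummer construction [D] gives Ricci-flat metrics on the K3 surface with bounded diameter and with volume bounded below, which form an Eguchi--Hanson bubble of size $\epsilon_i\to0$ at a point $x_i$. Regard them as static flows on $[0,2)$. Their Sobolev constants are uniformly bounded, so one $Y$ works for all of them.

Take $t=1$, $\Psi=V=4$ and $u=1$. The right sides of (\ref{A1}), (\ref{B1}) and (\ref{B2}) stay bounded. On the other hand, $\rho\le C\epsilon_i+d(x_i,\cdot)$, and $vol(B(x_i,r))\ge cr^4$ for $r\le1$. Hence $\int\rho^{-4}\ge c\log(1/\epsilon_i)\to\infty$.

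2) By [M] there is a Ricci flow on the blow-up of $\mathbb{CP}^2$ at a point, whose rescaled time slices converge smoothly, along a sequence $t_i\to T$, to the shrinking soliton $\Sigma$ of [FIK]. This soliton is $U(2)$-invariant and has $R>0$. It is asymptotic to the K\"ahler cone on $\mathbb C^2\setminus\{0\}$ with the potential $|z|^{\sqrt2}$, whose scalar curvature is $8(\sqrt2-1)r^{-2}$. Let $r$ be the distance to the exceptional curve in $\Sigma$, and $A(r)$ the area of the orbit at distance $r$. Then
\[
r^2R\to8(\sqrt2-1),\qquad rA'/A\to3\qquad(r\to\infty).
\]

Suppose that $\|\nabla u\|_p\le C\|H^{\frac12}u\|_p$ uniformly for $t$ near $T$. The generator of a contraction semigroup satisfies $\|H^{\frac12}u\|_p^2\le C\|u\|_p\|Hu\|_p$. The resulting inequality is scale invariant, and the term $an/t$ disappears under the blow-up. Hence
\begin{equation}\label{mult}
\|\nabla u\|_p^2\le C\|u\|_p\|\Delta u-aRu\|_p\qquad\mbox{for all }u\in C_c^\infty(\Sigma).
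\end{equation}

Let $h(r)$ be the smooth radial solution of $\Delta h=aRh$ with $h(0)=1$. It is strictly increasing, since $(Ah')'=aRAh$. The function $y=rh'/h\ge0$ solves
\[
ry'=ar^2R-(rA'/A-1)y-y^2.
\]
So $y$ tends to the positive root of $y^2+2y=8(\sqrt2-1)a$, which is $\alpha$. In particular $h=r^{\alpha+o(1)}$.

Take $u=h\chi(r/\ell)$, where $\chi$ is a fixed cutoff function equal to $1$ near $0$, and let $\ell\to\infty$. The left side of (\ref{mult}) is bounded below by a positive constant. The right side is at most $\ell^{\,2(\alpha-1+4/p)+o(1)}$. This is a contradiction if $p(1-\alpha)>4$. \qed

\end{document}
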